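\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\thmref}[1]{Theorem~\ref{thm:#1}}
\newcommand{\prpref}[1]{Proposition~\ref{prp:#1}}
\newcommand{\lemref}[1]{Lemma~\ref{lem:#1}}
\newcommand{\secref}[1]{Section~\ref{sec:#1}}
\def\bbZ{\mathbb{Z}}
\def\bbR{\mathbb{R}}
\def\bbP{\mathbb{P}}
\def\bbE{\mathbb{E}}
\def\cC{\mathcal{C}}
\def\ve{\varepsilon}
\def\st{\mathsf{t}}

\begin{document}

\title{The Clustering of Long-Range\\ Threshold Voter Models on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the threshold voter model, a voter changes opinion at unit rate whenever a fraction at least $\theta$ of its neighbors disagree with it. For large neighborhoods, the two opinions are known to coexist when $\theta<1/4$, and every voter is known to freeze when $\theta>1/2$. Durrett conjectured in the 1990s that the system \emph{clusters} in between. In this paper, we prove the conjecture in dimension one, for every initial configuration. Along the way, we show that the boundaries between opinions behave at large scales like annihilating Brownian motions. Our starting point is the half-ball argument that identifies the continuum coreness of random geometric graphs.
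\end{abstract}

\section{Introduction}\label{sec:intro}

In the theory of interacting particle systems, the {\em threshold voter model} describes voters who only change their mind when enough of their neighbors disagree with them. It was introduced by \citet{cox1991}, and it has three possible long-term behaviors. It may {\em fixate}, each voter changing opinion finitely often. It may {\em coexist}, having a stationary law under which both opinions are present. Or it may {\em cluster}, any two given voters agreeing with probability tending to one.

The model with threshold one is well understood \citep{liggett1994, handjani1999}. When the threshold is a fraction $\theta$ of a large neighborhood, there is coexistence for $\theta<1/4$ \citep{durrett1992, durrett1995} and fixation for $\theta>1/2$ \citep{durrett1993}. Durrett conjectured that there is clustering for $1/4<\theta<1/2$. The subject is surveyed in \citep{durrett1995} and in the reference book \citep[Part II]{liggett1999}.

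\subsection{Contribution}

We prove this conjecture in dimension one. If each voter on $\bbZ$ has $2L$ neighbors, the threshold is $T\sim2\theta L$ with $1/4<\theta<1/2$, and $L$ is large, then
\[
\bbP\big(\eta_t(x)\neq\eta_t(y)\big)\xrightarrow[t\to\infty]{}0
\]
for all sites $x,y$ and every initial configuration (\thmref{main}). Thus $1/4$ is the exact asymptotic boundary of coexistence on the line. We do not treat higher dimensions.

The closest earlier result is that of \citet{andjel1992}, who prove clustering on the line for the single threshold $T=L$. We are not aware of a proof of clustering for any $T<L$. The difficulty is that there is then a third, {\em mixed}, phase, in which every voter flips freely and the density is $1/2$. Moreover, a boundary between the two pure phases can split into several. One has to rule out that these rare events sustain a small positive density of boundaries forever.

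We borrow our first step from \citet{aamari2021}. They bound the coreness of a random geometric graph, a global quantity, by looking at an extreme point of a self-supporting set, where only half of a ball can contribute. For a density $f$ with a simple landscape this gives $f/2$. Here $f=1/2$ in the mixed phase, which gives the value $1/4$ of Durrett's own heuristic. We apply the argument in space-time and analyze its case of equality. This shows that a pure phase advances into {\em any} configuration until it meets a piece of the opposite pure phase (\prpref{edge}).

The rest is an induction on scales. It rests on the fact that three Brownian motions avoid each other until time $t$ with probability of order $t^{-3/2}$, which is integrable. The same fact underlies the tightness of interfaces in the linear voter model \citep{cox1995}; see also \citep{sturm2008}. That rare splitting should be harmless for annihilating walks on the line was predicted by \citet{cardy1996}. The proofs for the linear model use duality or exact identities that are not available here, and we use monotonicity instead.

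\subsection{Setting}\label{sec:setting}

For $\eta\in\{0,1\}^{\bbZ}$, let $S(x):=\sum_{0<|y-x|\le L}\eta(y)$. Each site carries independent Poisson processes of {\em birth marks} and {\em death marks}, both of rate one. With $A:=L-T$, the process $(\eta_t)$ evolves as follows:
\begin{equation}\label{eq:rule}
\begin{array}{l}
\text{at a birth mark at $x$, set $\eta(x)=1$ if $S(x)\ge L-A$;}\\
\text{at a death mark at $x$, set $\eta(x)=0$ if $S(x)\le L+A$.}
\end{array}
\end{equation}
We fix a sequence of thresholds with $T/2L\to\theta\in(1/4,1/2)$, so that
\[
A/L\to\alpha:=1-2\theta\in(0,1/2).
\]
Everywhere $L$ is large, and $c,C$ denote positive constants that do not depend on $L$.

A {\em run} is an interval on which $\eta$ is constant, and a {\em wall} is a site $x$ with $\eta(x)\ne\eta(x+1)$. An {\em interface} is a configuration equal to $1$ far to the left and to $0$ far to the right. Its {\em zone} is the smallest interval $[l,r]$ containing its walls, and its {\em width} is $W:=r-l$. Writing $H_y$ for the indicator of $(-\infty,y]$, we have $H_l\le\eta\le H_r$. The {\em center} of an interface is the integer $m\in[l,r]$ such that $\sum_x(\eta(x)-H_m(x))=0$. It increases by one at each birth and decreases by one at each death. The process started from $H_y$ or from $1-H_y$ is called a {\em kink} started at $y$, and $(\xi_t)$ denotes the kink started from $H_0$.

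\subsection{Outline}

\secref{micro} works at the scale of the range. It shows that a kink stays narrow for a time $e^{cL}$, whereas the events we need have probability at least $e^{-o(L)}$. \secref{walls} shows that, on scales where kinks are narrow, an arbitrary configuration next to a long run turns into annihilating Brownian motions. \secref{cluster} deduces that kinks are narrow on all scales, and concludes.

\subsection{Preliminary properties}

All processes are built from the same marks. We use the following consequences of \eqref{eq:rule} throughout.
\begin{enumerate}
\item {\em (Monotonicity)} The configuration $\eta_t$ increases when $\eta_0$ increases, when birth marks are added, or when death marks are removed. The dynamics is invariant in law under translation, under reflection, and under the exchange of $0$ and $1$.
\item {\em (Locality)} A run longer than $2L$ is only eroded from its ends, by at most $L$ per flip. As long as it stays longer than $2L$, each side evolves as if the run extended to infinity on the other side, and the two sides use disjoint sets of marks.
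\item {\em (Speed)} Let $k\le T$ and let $q_k$ be the position of the $k$th one from the right. Beyond $q_k+L$ we have $S<T$, so that no birth occurs there and every death mark is effective. For any fixed $y$, the quantity $q_k\vee y$ increases by jumps of size at most $L$, at rate at most $L$.
\end{enumerate}

We also need to know that long runs appear somewhere. This follows by peeling the ones down to a core.

\begin{lem}\label{lem:runs}
For every $\ell$ and every $\eta_0$, almost surely $\eta_1$ has a run of length $\ell$.
\end{lem}

\begin{proof}
Take an interval $I$ of length $2\ell$. Perform allowed deaths in $I$ until none is left. Each remaining one in $I$ then satisfies $N(x):=S(x)+\eta(x)\ge L+A+2$. If the left half of $I$ contains no one, it is a run.

Otherwise, move to the right from a one in the left half. If $N(x)\ge L+A+2$ and $\eta(x+1)=0$, then $S(x+1)\ge L+A+1$. So a birth is allowed at $x+1$, after which $N(x+1)\ge L+A+2$. In this way we fill the right half of $I$.

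The probability that the marks within distance $L$ of $I$ during $[0,1]$ are exactly the prescribed ones, in the prescribed order, is bounded below uniformly in $\eta_0$. We conclude by using infinitely many distant intervals.
\end{proof}

\section{Interfaces and Islands}\label{sec:micro}

\subsection{Stability of a kink}

A typical kink is in the mixed phase on the {\em window} $(m-A,m+A]$ and is pure outside. Call {\em defects} the ones to the right of the window and the zeros to its left, and let $N^+$ and $N^-$ be their respective numbers. Set $\kappa:=(1-2\alpha)/8$ and
\[
F:=\sum_{x\text{ defect}}\min\Big(1,\frac{\mathrm{dist}(x,\text{window})}{\kappa L}\Big),
\qquad V:=(N^+\vee N^-)+C_1F,
\]
where the constant $C_1\ge1$ is chosen in the next proof.

\begin{lem}\label{lem:stable}
There are $h,\ve_0>0$ such that, for each $\ve\in(0,\ve_0]$, there is $c>0$ with the following property. Let $\eta_0$ be an interface with center $m_0$ and $V(\eta_0)\le\ve L$. With probability at least $1-e^{-cL}$, we have $V(\eta_h)\le(1-h/2)\ve L$, and throughout $[0,h]$,
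\[
|m-m_0|\le\ve L,\qquad S<L-A\ \text{ on }[m_0+L,\infty),\qquad S>L+A\ \text{ on }(-\infty,m_0-L].
\]
\end{lem}

\begin{proof}
Take $m_0=0$ and write $b:=\ve L$. Until the last step, defects are counted with respect to the initial window. We stop the process if $|m|$ exceeds $b$ or the number of defects exceeds $3b$. The estimates below show that this does not happen.

Since $2\alpha+2\kappa<1$, any two sites of $J:=[-A-\kappa L,A+\kappa L]$ are neighbors. By the definition of the center,
\begin{equation}\label{eq:linear}
S(x)=L+m-x+O(F_0+1)\qquad\text{for }x\in J,
\end{equation}
as long as there are at most $F_0$ defects outside $J$. Counting the ones to the right of $A+\kappa L-L$ in the same way gives $S<L-A$ to the right of $J$, if $\ve_0$ is small. Likewise $S>L+A$ to its left. So no defect is created outside $J$, and \eqref{eq:linear} remains valid.

Thus births are allowed exactly to the left of $m+A$, and deaths exactly to the right of $m-A$, up to $O(F_0+1)$ sites near these two points. When $m=0$ the window contains $A+N^--N^+$ ones. Subtracting the number of ones that may die from the number of zeros that may be born, we find that $m$ has drift
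\[
N^+-N^-+O(|m|+F_0+1).
\]
Also, each defect disappears at rate one, and defects are created at total rate $O(|m|+F_0+1)$, within distance $O(b)$ of the window.

The total flip rate is $O(L)$. By Bernstein's inequality, with probability at least $1-e^{-cL}$ the martingale parts of $m$, $N^\pm$ and $F$ stay below $h^2b$ in absolute value. On this event $m$, $N^\pm$ and $F$ vary by $O(hb)$, and so
\begin{align*}
m_h&=h(N^+_0-N^-_0)+O(hF_0+h^2b),\\
N^\pm_h&\le(1-h)N^\pm_0+O(hF_0+h^2b),\\
F_h&\le(1-h)F_0+O(h^2b+h\ve b).
\end{align*}

We now move the window to $m_h$. This adds at most $(-m_h)_+$ to $N^+$, at most $(m_h)_+$ to $N^-$, and $O(h\ve b)$ to $F$. For $h\le1/2$ and $x,y\geq0$ we have $(1-h)x+h(y-x)_+\le(1-h)(x\vee y)$. Therefore
\[
V(\eta_h)\le(1-h)V(\eta_0)+C_2hF_0+CC_1(h+\ve)hb,
\]
where $C_2$ and $C$ do not depend on $C_1$. It remains to take $C_1\ge4C_2$, and then $h$ and $\ve_0$ small.
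\end{proof}

Call an interface {\em tame} if $V\le\ve_0L$ and $W\le L^3$. Let $g_t(\eta)$ be the expected center at time $t$ of the process started from $\eta$.

\begin{lem}\label{lem:tame}
(i) There is $c_0>0$ such that, with probability at least $1-e^{-c_0L}$, the following holds up to time $e^{c_0L}$: we have $W(\xi_t)\le L^3$, and the conclusion of \lemref{stable} with $\ve=\ve_0$ holds for $\xi$ on each interval $[kh,(k+1)h]$.

(ii) For every interface $\eta$ and every $t$, $|g_t(\eta)-m(\eta)|\le W(\eta)$. If $\eta$ is tame, then $|g_t(\eta)-m(\eta)|\le L\log^3L$.
\end{lem}

\begin{proof}
(i) The second assertion is a union bound. It implies that the center moves by at most $L$ per time step. So a defect at distance $L^3/2$ from the center has been at distance more than $2L$ from it for a time $cL^2$, without receiving the mark that would remove it. A union bound over sites and time steps excludes this.

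(ii) By symmetry $g_t(H_y)=y$, so the first bound follows from $H_l\le\eta\le H_r$. Let $\eta$ be tame and $u:=\log^2L$. By \lemref{stable}, with probability at least $1-L^{-10}$ the center stays within $CLu$ of $m(\eta)$ until time $u$, and by that time all defects farther away have disappeared. By the speed property, the complementary event contributes $o(1)$ to the expectations involved. This proves the claim for $t\le u$. For $t>u$, apply the first bound to $g_t(\eta)=\bbE\, g_{t-u}(\eta_u)$.
\end{proof}

\subsection{The edge of a pure phase: $L\to\infty$}

Let $\eta$ vanish far to the right, and be arbitrary otherwise. We write $r$ for the position of its rightmost one. With $\ve_1:=\ve_0/(1+C_1)$, we write $q$ for the position of its $\lfloor\ve_1L\rfloor$th one from the right. Then $\eta\vee H_q$ is an interface with $V\le\ve_0L$.

For $\rho\ge\rho_0:=\alpha+1/2$, define the profile
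\[
u_\rho(x):=\begin{cases}1&\text{if }|x|\le\rho-\alpha,\\ 1/2&\text{if }\rho-\alpha<|x|\le\rho+\alpha,\\ 0&\text{otherwise.}\end{cases}
\]
We say that $\eta$ has an {\em $\ve$-island} at $y$ if, for every interval $I$, the number of ones in $y+LI$ is at least $L(\int_Iu_{\rho_0}-\ve)$. The next result says that the edge retreats until it meets an island.

\begin{prp}\label{prp:edge}
There is $C_0$ such that, for every $\ve>0$, there is $\tau$ for which the following holds when $L$ is large. Start from any $\eta_0$ with $q(\eta_0)$ finite. Run the process until $q$ has decreased by at least $L$, or there is an $\ve$-island within $C_0L$ of $q(\eta_0)$, or time $\tau$ is reached. Call this a {\em wait}, and let $\Delta$ be the maximum of $-L$ and the increment of $q$. Then
\[
\bbE\Delta\le-L/2+C_0L\,\bbP(\text{the wait ends with an island}).
\]
\end{prp}

\begin{proof}
Take $q(\eta_0)=0$. Apply \lemref{stable} repeatedly to $\eta_0\vee H_0$, with geometrically decreasing values of its parameter. This gives a constant $B$, independent of $\tau$, such that $S<L-A$ to the right of $BL$ throughout $[0,\tau]$, outside an event of probability exponentially small in $L$. In that case $\Delta\le BL$, and the exceptional event contributes $o(1)$ to $\bbE\Delta$ by the speed property. With $C_0:=B+4$, it is therefore enough to show that, for each $\gamma>0$, there is $\tau$ such that the wait reaches time $\tau$ with probability at most $\gamma$ when $L$ is large.

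Suppose not. Then there are $\tau_k\to\infty$, arbitrarily large $L_k$, and initial configurations for which this probability exceeds $\gamma$. The number of ones in an interval of length $O(L)$ differs from its compensator by a martingale of variance $O(L\tau)$. So we may select realizations of these long waits along which the martingale terms are negligible after division by $L$, and along which $\eta_t(\lfloor Lx\rfloor)$ converges weakly in $x$, locally uniformly in $t$. The limit $u:[0,\infty)\times\bbR\to[0,1]$ satisfies
\begin{equation}\label{eq:fluid}
\partial_tu=\beta(1-u)-\delta u,\qquad s(t,x):=\int_{x-1}^{x+1}u(t,y)\,dy,
\end{equation}
for some measurable $\beta,\delta\in[0,1]$. Here $\beta=1$ where $s>1-\alpha$ and $\beta=0$ where $s<1-\alpha$, while $\delta=1$ where $s<1+\alpha$ and $\delta=0$ where $s>1+\alpha$. The function $s$ is Lipschitz, with constant one in $x$, and these conditions are preserved under weak limits.

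Since $q>-L$ during the waits, and the ones beyond $BL$ die at rate one, the mass of $u(t,\cdot)$ in $[-1,B]$ is at least $\ve_1(1-e^{-t})$. So births do not cease in $[-1,B]$, and the extreme point
\[
x^*:=\sup\Big\{x:\limsup_{t\to\infty}s(t,x)\ge1-\alpha\Big\}
\]
lies in $[-1,B+1]$. Translate it to the origin. Taking a limit of time shifts, we obtain a solution of \eqref{eq:fluid} defined for all $t\in\bbR$, still denoted by $u$, such that
\[
u=0\ \text{ on }\bbR\times(0,\infty),\qquad s(t,0)\le1-\alpha\ \text{ for all }t,\qquad s(0,0)=1-\alpha .
\]

Only the left half of the neighborhood of the origin contributes to $s(t,0)$. For $x\in(-2\alpha,0)$ we have $s(t,x)<1+\alpha$, so that $\partial_tu\le1-2u$ at all times, and thus $u\le1/2$. Because $2\alpha<1$,
\[
s(t,0)=\int_{-1}^{-2\alpha}u+\int_{-2\alpha}^0u\le(1-2\alpha)+\alpha=1-\alpha .
\]
There is equality at $t=0$. Hence $u(0,\cdot)$ equals $1/2$ on $(-2\alpha,0)$ and $1$ on $(-1,-2\alpha)$.

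As $\partial_t(1-u)\ge-(1-u)$, we have $u=1$ on $(-1,-2\alpha)$ for all $t\le0$. So $\delta=0$ there, which forces $s(t,-2\alpha)\ge1+\alpha$ for $t\le0$. Since $s(t,0)\le1-\alpha$, this is only possible if $u=1$ on $(-1-2\alpha,-1)$. In turn, $s(t,-1-2\alpha)\ge1+\alpha$ for $t\le0$. On $(-1-4\alpha,-1-2\alpha)$ we then have $s>1-\alpha$, so that $\partial_tu\ge1-2u$ for all $t\le0$, and thus $u\ge1/2$.

We have shown that $u(0,\cdot)$ lies above a translate of $u_{\rho_0}$. So for large $k$ the selected realization has an $\ve$-island within $C_0L$ of $q(\eta_0)$ before time $\tau_k$, which is a contradiction.
\end{proof}

\subsection{Growth of an island}

The profile $u_{\rho_0}$ is exactly in balance, so that an arbitrarily weak bias makes it grow.

\begin{lem}\label{lem:push}
For every $\gamma>0$ there is $\ve>0$ such that the following holds when $L$ is large. If $\eta_0$ has an $\ve$-island at $0$ and $t_1\in[L^{0.3},L^{0.3}+1]$, then with probability at least $e^{-\gamma L}$, $\eta_{t_1}=1$ on $[-L^{1.04},L^{1.04}]$.
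\end{lem}

\begin{proof}
In this proof, lengths and masses are divided by $L$, and $\alpha$ stands for $A/L$. For a small $\lambda>0$, set
\[
\mu(t):=\lambda e^{-t/2}+L^{-1/4},\qquad\rho(t):=\rho_0+c_1\int_0^t\mu,\qquad c_1:=\alpha/50 .
\]
Let $Q$ be the following modification of the law of the marks. During $[0,\lambda]$, there is no death mark in $[-2,2]$. At time $\lambda+t\le t_1$, birth marks in $\{|x|\le\rho(t)+\alpha\}$ have rate $1+\mu(t)$. The relative entropy of $Q$ with respect to $\bbP$ satisfies
\[
H\le C\lambda L+CL\int_0^{t_1}\mu^2\rho\le C\lambda L+CL^{0.85}.
\]
Since $\bbP(E)\ge\exp(-(H+1)/Q(E))$ for any event $E$, it is enough to show that our event has $Q$-probability tending to one, provided $\ve$ is small compared to $\lambda$.

Let $M_t:=\{\rho(t)-\alpha<|x|\le\rho(t)+\alpha\}$. At a point of $M_0$ at distance $z$ from the outer end of its component, the neighborhood has mass $1-\alpha+z$ under $u_{\rho_0}$. So during $[0,\lambda]$ births are allowed on all of $M_0$ except a set of length $O(\ve)$. With high probability, each interval $I$ then has mass at least $\int_Iv_0-C\ve$ at time $\lambda$, where $v_0:=u_{\rho_0}+(\lambda/3)\mathbf 1_{M_0}$.

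Restart the clock at time $\lambda$. Let $\zeta$ start from the restriction of the current configuration to $\{|x|\le\rho_0+\alpha\}$. It accepts a birth mark when $|x|\le\rho(t)+\alpha$ and a death mark when $|x|>\rho(t)-\alpha$, so that its sites evolve independently. Let $v_t$ be the density that this rule produces from $v_0$, and let
\[
w_t:=u_{\rho(t)}+\tfrac18\mu(t)\mathbf 1_{M_t}.
\]
On $M_t$ we have $(1+\mu)(1-w)-w\ge0\ge\partial_tw$. Hence the deficit $D(t):=\int(w_t-v_t)_+$, which vanishes at time zero, is only fed by the motion of the four endpoints of $M_t$. It satisfies $D'\le-D+4c_1\mu$, and so $D\le8c_1\mu$.

The mean of $\zeta_t(x)$ is an affine function of $\zeta_0(x)$. On $\{|x|\le\rho_0+\alpha\}$, its slope is at most $e^{-t}$ and is non-increasing in $|x|$. Thus the initial error lowers the expected mass of an interval by at most $C\ve e^{-t}\le c_1\mu(t)$. By Hoeffding's inequality and a union bound over a fine time grid, with high probability the masses of all neighborhoods stay within $L^{-1/3}=o(\mu)$ of their means up to time $t_1$. On this event, the mass of $\zeta_t$ in the neighborhood of $x$ is at least
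\[
\int_{x-1}^{x+1}w_t-10c_1\mu(t).
\]

The integral is non-increasing in $|x|$. It equals $1+\alpha+\alpha\mu/4$ at $|x|=\rho-\alpha$, and $1-\alpha+\alpha\mu/4$ at $|x|=\rho+\alpha$. As $10c_1<\alpha/4$, the rule \eqref{eq:rule} allows every birth that $\zeta$ accepts and forbids every death that $\zeta$ rejects. So $\eta\ge\zeta$ at all times. Finally $\rho(t_1/2)\ge cL^{0.05}$, and with high probability every site of the target interval receives a birth mark in the remaining time.
\end{proof}

From now on we let $\ve=\ve_L\ge L^{-0.001}$ tend to zero so slowly that \prpref{edge} holds with $\tau\le L$ and \lemref{push} holds with a probability $p=e^{-o(L)}$. An {\em island} means an $\ve_L$-island. We set $a_0:=L^{10}$, and we let $\st(a)$ be the median of the time at which the center of $\xi$ leaves $(-a,a)$. This time has no finite atom.

\begin{prp}\label{prp:seed}
There is $\Lambda=e^{o(L)}$, with $\Lambda\geq a_0$, such that:

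(i) $1\le\st(a_0)\le\Lambda$.

(ii) There is a time $u\le\Lambda$ with the following property. Suppose $\eta_0$ has an island within $C_0L$ of $q_0:=q(\eta_0)$. Then with probability at least $1/\Lambda$, we have $q\le q_0+\Lambda$ during $[0,u]$ and $r(\eta_u)\le q_0+\Lambda$, and $\eta_u$ has a run of ones of length $a_0$ within $\Lambda$ of $q_0$.
\end{prp}

\begin{proof}
Let $t_0$ be a multiple of $h$ close to $L^{40}/p$, and consider the martingale $M_t:=g_{t_0-t}(\xi_t)$. For $b\in\{L^{1.03},a_0\}$, let $\sigma\le t_0$ be the first multiple of $h$ at which $\xi$ is not tame, or its center is outside $(-b,a_0)$, or $t_0$ is reached. By \lemref{tame} and the speed property, $\bbE M_\sigma^2\le Ca_0^2$, and the event that $\xi_\sigma$ is not tame contributes $o(1)$ to $\bbE M_\sigma$.

A tame interface has at most $\ve_0L$ zeros to the left of its window. By the pigeonhole principle, it has an island within $L^{1.01}$ of its center. Cut time into periods of length $t_1\in h\bbZ$ as in \lemref{push}. In each period that starts before $\sigma$, with conditional probability at least $p$, either $\sigma$ occurs or the center advances by $L^{1.04}/2$. In the second case $M$ increases by at least one, by \lemref{tame}. Orthogonality of the increments of $M$ gives
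\[
\bbE\sigma\le Ct_1a_0^2/p\le L^{21}/p.
\]
Taking $b=a_0$ proves the upper bound in (i). The lower bound follows from the speed property.

Now take $b=L^{1.03}$. We have $\bbP(\sigma=t_0)\le2L^{-19}$ and $\bbE M_\sigma=0$, and $M_\sigma\le-b/2$ at a tame exit on the left. So a tame exit on the right has probability at least $L^{-10}$. By \lemref{tame} and the pigeonhole principle, there is a deterministic $u'\in[L^2,t_0]$ such that the following event has probability $e^{-o(L)}$: the zone of $\xi$ stays to the right of $-2b$ until time $u'$, and lies to the right of $a_0/2$ at that time.

For (ii), first apply \lemref{push} to the island. Then require the last event for the kink started at the right end of the resulting run, and its mirror image at the left end. These two events depend on marks in disjoint half-lines. By locality and monotonicity, they produce a run of ones of length $a_0$ at time $u:=t_1+u'$, and the total probability is $e^{-o(L)}$. By the speed property, outside an event of probability $e^{-cL^2}$, we have $q\le q_0+L^3u$ throughout, and all the ones beyond $q_0+L^3u+L$ have died by time $u$.
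\end{proof}

\section{Walls}\label{sec:walls}

\subsection{Thin scales}

We say that the scale $a$ is {\em $\delta$-thin} if $L\le\delta a$, $\st(a)<\infty$, and
\[
\bbP\big(W(\xi_t)\le\delta a\ \text{ for all }t\le\st(a)/\delta\big)\ge1-\delta .
\]
A sequence of pairs $(L_k,a_k)$ is {\em thin} if $a_k$ is $\delta_k$-thin with $\delta_k\to0$. Along such a sequence we measure space in units of $a_k$ and time in units of $\st(a_k)$, and we omit the index $k$. All statements are proved for arbitrary sequences of initial configurations. They may therefore be applied at finitely many successive stopping times, by the strong Markov property and by passing to subsequences.

\begin{lem}\label{lem:brownian}
Along a thin sequence, the rescaled center $X$ of $\xi$ converges in law to a Brownian motion with a universal positive variance. In particular $\st(\lambda a)/\st(a)\to\lambda^2$ for each $\lambda>0$, and the sequence $(L,\lambda a)$ is thin.
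\end{lem}

\begin{proof}
Let $\sigma$ be a bounded stopping time, and compare $\xi$ with the kinks started at the two ends of its zone at time $\sigma$. With probability tending to one,
\begin{equation}\label{eq:sandwich}
X'(s)-o(1)\le X(\sigma+s)-X(\sigma)\le X''(s)+o(1)\qquad\text{for all }s,
\end{equation}
where each of $X'$ and $X''$ is distributed as $X$ and is independent of the past.

Let $s_k\to0$. We claim that $X(s_k)\to0$ in probability. If not, then along a subsequence there is a fixed $n$ such that a sum of $n$ independent copies of this symmetric variable lies outside $[-2,2]$ with probability at least $3/4$. By \eqref{eq:sandwich}, $|X(ns_k)|>1$ with probability at least $3/4-o(1)$. This contradicts the definition of $\st(a)$.

By \eqref{eq:sandwich} again, $X(\sigma+s_k)-X(\sigma)\to0$ in probability. As the jumps of $X$ vanish, the criterion of \citet{aldous1978} shows that $X$ is tight, with continuous limits. By \eqref{eq:sandwich}, any limit has stationary, independent and symmetric increments, so it is a Brownian motion. Its variance is determined by the fact that the median exit time from $(-1,1)$ is one.
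\end{proof}

All Brownian motions below have this variance. Two kinks of the same orientation that start within $o(1)$ of each other have the same limit, since their limits are ordered and have the same law. Kinks are asymptotically independent until they meet, since they use disjoint marks.

We say that a sequence of configurations is {\em resolved} on an interval $(y,z)$, possibly unbounded, if there are finitely many points of $(y,z)$ such that all the walls in $(y,z)$ are within $o(1)$ of these points or of $y,z$. The walls near one such point form a {\em cluster}, which is {\em odd} or {\em even} according to their number.

\begin{lem}\label{lem:finite}
Along a thin sequence, let $\eta_0$ be resolved on $(y,z)$. Then $\eta_s$ is resolved on $(Y_s,Z_s)$, as long as $Y_s<Z_s$, and the limiting dynamics is as follows. The odd clusters and the finite endpoints among $Y,Z$ move as independent Brownian motions. Two clusters that meet annihilate, a cluster that meets an endpoint is absorbed by it, and even clusters vanish instantly.
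\end{lem}

\begin{proof}
An odd cluster between two infinite runs lies between two kinks with the same limit. So it keeps size $o(1)$ and follows a Brownian motion.

Consider an even cluster at the origin, between two infinite runs of zeros, say. The configuration lies below the minimum of two kinks of opposite orientations, started at the two ends of the cluster. It has therefore died once these kinks have crossed by a positive distance. The event that the right kink is to the left of a given point, and the event that the left kink is to the right of a given point, are both decreasing functions of the marks. By the Harris--FKG inequality \citep[Ch 20]{last2018}, they are positively correlated. So at any fixed time $s_1>0$, the cluster is dead with probability at least $1/5$. If it is alive, it is within $O(\sqrt{s_1})$ of the origin, and we can repeat the argument at a time $s_2\gg s_1$, and so on. All these times can be taken arbitrarily small, so the cluster dies within time and distance $o(1)$.

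Finally, the run next to a finite endpoint contains, by monotonicity, the run that we obtain by filling the outside with the opposite value. We let the endpoint follow the corresponding kink. By locality, these descriptions hold simultaneously and independently until two of the Brownian motions meet. At that time, either two odd clusters form an even one, or we discard the cluster that has reached the endpoint. We conclude by induction on the number of clusters.
\end{proof}

Fix a large constant $R$, subject to conditions below that only involve Brownian motion, and set $a_n:=R^na_0$.

\begin{lem}\label{lem:step}
There is $\delta_0>0$ such that, if $a_{j-1}$ is $\delta_0$-thin, then:

(i) $R^{1.9}\le\st(a_j)/\st(a_{j-1})\le R^{2.1}$.

(ii) Suppose $\eta_0$ has a run of ones of length $a_{j-1}$ and $r(\eta_0)<\infty$. With probability at least $R^{-1.1}$, we have $r\le r(\eta_0)+Ra_j$ until time $\st(a_j)$, and at that time there is a run of ones of length $a_j$ within $Ra_j$ of the initial one.
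\end{lem}

\begin{proof}
Arguing by contradiction, it is enough to check both claims along a thin sequence. Then (i) follows from \lemref{brownian}. For (ii), start kinks at the two ends of the run and at $r$. Two independent Brownian motions at distance one avoid each other until time $R^2$, and end more than $2R$ apart, with probability at least $c/R$. The probability that one of the three motions travels a distance $R^2/2$ by then is at most $Ce^{-cR^2}$.
\end{proof}

\subsection{Arbitrary configurations}

Let $n_0=n_0(L)$ be the smallest integer with $R^{n_0}\ge\Lambda^4$, so that $n_0\to\infty$ and $n_0=o(L)$. We call a sequence of pairs $(L,n)$ {\em admissible} if $(L,a_n)$ is thin, all the scales $a_0,\dots,a_n$ are $\delta_0$-thin, and $n-n_0\to\infty$. The range $L$ may be constant, provided it is large enough for the results of \secref{micro}. We use the units of the scale $a_n$.

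\begin{prp}\label{prp:resolve}
Along an admissible sequence, let $\eta_0$ be constant on $(0,\infty)$. For all $D,s,\gamma>0$, there is a stopping time at most $s$ at which, with probability at least $1-\gamma-o(1)$, the configuration is resolved on $(-D,\infty)$.
\end{prp}

In words, whatever lies next to a long run is instantly cut into finitely many runs. To prove this, we first show how to make a single cut.

\begin{lem}\label{lem:cut}
There are constants $K,c_2>0$ such that the following holds along any admissible sequence. Let $\eta_0$ vanish on $(0,\infty)$, and let $X$ be the center of $\xi$. There is a stopping time at most $K$ at which, with probability at least $c_2-o(1)$, the configuration is resolved on $(y,\infty)$ for some $y\le X-1$, with at most one cluster.
\end{lem}

\begin{proof}
We first work in the original units. We perform waits, as in \prpref{edge}, and each time a wait ends with an island we make a {\em trial}. Stage $0$ of a trial attempts the event of \prpref{seed}(ii). For $1\le j\le n$, stage $j$ attempts the event of \lemref{step}(ii), starting from the run produced by the previous stage. A trial is abandoned as soon as the current event is seen to fail, and we then resume waiting. We halt when a trial completes stage $n$, or when a wait or a trial ends with $q\le-K_2a_n$, where $K_2\geq1$ is a constant chosen below. (If $q\le-K_2a_n$ initially, we halt at once.)

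Each start of stage $j\ge1$ leads to the completion of stage $n$ with probability at least $R^{-1.1(n-j+1)}$. So this stage is started at most $R^{1.1(n-j+1)}$ times in expectation. Likewise, there are at most $\Lambda R^{1.1n}$ trials in expectation. By \lemref{step}(i), the expected time spent in trials is at most
\[
\Lambda^2R^{1.1n}+\sum_{j=1}^nR^{1.1(n-j+1)}\st(a_j)\le\Lambda^2R^{1.1n}+C\st(a_n).
\]

A trial that ends in stage $j$ increases $q$ by at most $C(\Lambda+a_j)$. So the increases of $q$ during trials add up to at most $C\Lambda^2R^{1.1n}$ in expectation. Since $q>-K_2a_n$ before each wait, summing the inequality of \prpref{edge} shows that the expected number of waits is at most $CK_2\Lambda^2R^{1.1n}$. Each wait lasts at most $\Lambda$. Now $\st(a_n)\ge R^{1.9n}$, so that $\Lambda^3R^{1.1n}=o(\st(a_n))$. In rescaled units, the expected halting time is thus at most $K_1+o(1)$, where $K_1$ does not depend on $K_2$. With probability at least $1/2$, we halt by time $3K_1$.

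Suppose we halt because stage $n$ is completed. There is then a run of ones of length one within distance $6R$ of $r$. Start kinks at its two ends and at $r$, and wait one more unit of time. With probability bounded below, the last two kinks meet, and so coincide from then on, while the first one avoids them and ends more than $2$ to their left. In this case all the walls to the right of $r-2$ are within $o(1)$ of $r$. Since $\eta\le\xi$, we have $r\le X+o(1)$, and the conclusion holds.

Suppose instead that $q\le-K_2$. Wait for an unscaled time $\log^2L$. By the speed property, $r\le-K_2+o(1)$ with probability at least $1/2$. The conclusion then holds, without any cluster, unless $X$ has gone below $2-K_2$ before time $K:=3K_1+1$. We choose $K_2$ so large that this last event is negligible compared with the probabilities above.
\end{proof}

\begin{proof}[Proof of \prpref{resolve}]
Fix $\lambda=R^{-i}$ with $i$ a large integer. The sequence $(L,n-i)$ is admissible by \lemref{brownian}. We perform $N:=\lfloor s/(K\lambda^2)\rfloor$ rounds. At the start of each round, the configuration is resolved on some interval $(Y,\infty)$. Initially $Y=0$ and there is no cluster.

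In a round, extend the run immediately to the right of $Y$ to $+\infty$. Apply \lemref{cut} at the scale $a_{n-i}$ to this modified configuration, exchanging $0$ and $1$ if needed. Meanwhile $Y$ follows the kink that appears in that lemma, and the clusters evolve as in \lemref{finite}. By locality, the modified process describes the true one to the left of the first cluster, until that cluster meets $Y$.

The round ends at this meeting, which we call an {\em absorption}, or else at the stopping time of \lemref{cut}. In the latter case, if the event of that lemma holds, we record a {\em success}. We then move $Y$ to the left by at least $\lambda$, and add at most one cluster.

Each round lasts at most $K\lambda^2$. Given the past, it ends in a success or an absorption with probability at least $c_2-o(1)$. Every cluster that is absorbed was created by a success, so there are no more absorptions than successes. Hence there are at least $c_2N/4$ successes, with probability close to one when $\lambda$ is small. Apart from its jumps, $Y$ converges to a Brownian motion run for a time at most $s$. Its jumps to the left add up to at least $c_2N\lambda/4$, which tends to infinity as $\lambda\to0$.
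\end{proof}

\section{Clustering}\label{sec:cluster}

\subsection{All scales are thin}

We now use the Brownian description to show that a wide interface is much more likely to shrink than to grow. What matters in the next statement is that the exponent is larger than two.

\begin{lem}\label{lem:level}
There is $\delta_1\in(0,\delta_0]$ such that the following holds when $L$ is large. Let $n\ge2n_0$, and suppose that $a_0,\dots,a_n$ are $\delta_1$-thin. From any interface with $W\le2a_n$, the width becomes at most $a_{n-1}$ before it exceeds $a_{n+1}$, with probability at least $1-R^{-2.5}$.
\end{lem}

\begin{proof}
Otherwise the claim fails along an admissible sequence. Apply \prpref{resolve} from the right end of the zone, with $s$ small. The zone stays between the kinks started at its two ends. So, with probability arbitrarily close to one, we reach a configuration that is resolved on $\bbR$, with all its clusters in an interval of length $3$. By \lemref{finite}, the odd clusters $x_1<\dots<x_N$ then evolve as annihilating Brownian motions, and $N$ is odd.

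Annihilating motions can be realized as a subset of the coalescing motions with the same starting points. If three coalescing motions remain at time $u$, then for some $i$ those started at $x_i$, $x_{i+1}$ and $x_N$ have not met. By the formula of \citet{karlin1959}, three Brownian motions started at $x<y<z$ avoid each other until time $u$ with probability at most $C(y-x)(z-y)(z-x)u^{-3/2}$. Summing over $i$, more than one cluster remains at time $u$ with probability at most $Cu^{-3/2}$.

Take $u=R^{1.8}$. The width exceeds $R$ before time $u$ with probability at most $Ce^{-cR^{0.2}}+o(1)$. If a single cluster remains at time $u$, the width is then $o(1)$. So the probability of failure is asymptotically at most $CR^{-2.7}$, which is less than $R^{-2.5}$ for $R$ large.
\end{proof}

\begin{prp}\label{prp:thin}
For each fixed, large enough $L$, all the scales $a_n$ are $\delta_1$-thin, and the sequence $(L,n)$, $n\to\infty$, is admissible.
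\end{prp}

\begin{proof}
The scale $a_0$ is $\delta_1$-thin by \lemref{tame} and \prpref{seed}. Suppose that $a_0,\dots,a_{n-1}$ are $\delta_1$-thin. By \lemref{step}, $\st(a_n)\le\Lambda R^{2.1n}$. So there is $c_3>0$ such that, if $n\le c_3L$, \lemref{tame} shows directly that $a_n$ is $\delta_1$-thin.

Let $n>c_3L$, set $n_1:=2n_0$, and let $n_1<j\le n$. By \lemref{level} and the gambler's ruin formula, a width that starts below $2a_{n_1}$ exceeds $a_j$ before falling to $a_{n_1-1}$ with probability at most $R^{-2.4(j-n_1)}$. Flips that take the width above $a_{n_1}$ occur at rate at most $2a_{n_1}$, and leave it below $2a_{n_1}$. Therefore
\[
\bbP\Big(\sup_{s\le t}W(\xi_s)>a_j\Big)\le2a_{n_1}\,t\,R^{-2.4(j-n_1)}.
\]
Given $\delta>0$, take $t=\st(a_n)/\delta$, and take for $j$ the largest index with $a_j\le\delta a_n$. The bound becomes
\[
C_\delta\,\Lambda^2R^{3.4n_1}R^{-0.3n}=C_\delta\, e^{o(L)}R^{-0.3n}.
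\]
For $\delta=\delta_1$ and $L$ large, this is at most $\delta_1$ for all $n>c_3L$, which completes the induction. For fixed $L$ and any $\delta$, it tends to zero as $n\to\infty$, which gives the second claim.
\end{proof}

\subsection{The limit $t\to\infty$}

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there is $L_0$ such that, if $L\ge L_0$ and
\[
\frac14+\epsilon\le\frac{T}{2L}\le\frac12-\epsilon,
\]
then the threshold voter model on $\bbZ$ with range $L$ and threshold $T$ clusters. That is, for every initial configuration and all $x,y\in\bbZ$,
\[
\bbP\big(\eta_t(x)\ne\eta_t(y)\big)\xrightarrow[t\to\infty]{}0 .
\]
In particular, every stationary law is a mixture of the two constant configurations.
\end{thm}

\begin{proof}
By compactness, it is enough to treat the large values of $L$ in a sequence as in \secref{setting}. Fix $L$ as in \prpref{thin}.

Let $\cC_s$ be the set of positions at time $s>0$ of coalescing Brownian motions started from every point of $\bbR$. It is locally finite, stationary and ergodic. It misses a given interval with the probability that two independent motions started at the endpoints meet by time $s$ \citep{arratia1979, tribe2011}. In particular, it has arbitrarily long gaps.

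We use the following observation, in the units of the scale $a_n$ with $n\to\infty$.
\begin{itemize}
\item[$(*)$] If $\eta_0$ has a run of length one at bounded distance from the origin, then the walls in a bounded interval at time $s$ are asymptotically contained in a copy of $\cC_{s/2}$.
\end{itemize}
Indeed, the run survives for a short time with probability close to one. By locality, we may apply \prpref{resolve} on each side of it during that time. The configuration is then resolved on $(-D,D)$, with $D$ as large as we wish. By \lemref{finite}, its clusters move from then on as a subset of coalescing motions, and the endpoints are unlikely to reach the bounded interval. The same argument applies if $s$ depends on $n$ and has a positive limit.

Fix a small $\gamma>0$. Choose $s\le1$ so that, for large $n$, a run of length one keeps length at least $1/2$ until time $s$ with probability at least $1-\gamma/2$. Choose $D$ so that $\cC_{s/2}$ has a gap of length $2R$ in $[-D,D]$ with probability at least $1-\gamma/4$.

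Say that we are at {\em level} $n$ when we have selected a run of length $a_n$. Follow this run for a time $s\,\st(a_n)$, stopping earlier if its length falls below $a_n/2$. If there is then a run of length $a_{n+1}$ within distance $Da_n$, select it and go up one level. Otherwise select a part of length $a_{n-1}$ of what is left of the old run, which is possible by locality, and go down one level. By $(*)$, there is $n_*$ such that at every level $n\ge n_*$ we go up with conditional probability at least $1-\gamma$.

By \lemref{runs}, we can start at level $n_*$ at time one. We stop if we fall below $n_*$, which happens with probability at most $2\gamma$. Each level is visited at most twice in expectation, and the sequences $a_n$ and $\st(a_n)$ grow geometrically. By Markov's inequality, there is $K'$ such that, for all large $n$, with probability at least $1-4\gamma$ we reach level $n$ before time $K'\st(a_n)$ and within distance $K'a_n$ of the origin.

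For large $t$, choose $n$ with $2K'\le t/\st(a_n)\le2K'R^3$, and apply $(*)$ from the time at which level $n$ is reached. In rescaled units, the remaining time lies in $[K',2K'R^3]$, and the sites $x,y$ tend to the origin, which almost surely does not belong to the limiting set. Hence
\[
\limsup_{t\to\infty}\bbP\big(\eta_t(x)\ne\eta_t(y)\big)\le4\gamma .
\]
Since $\gamma$ is arbitrary, the model clusters. The statement on stationary laws follows by dominated convergence.
\end{proof}

\section{Concluding Remarks and Discussions}

\subsection{Generalizations}

Durrett's conjecture remains open in dimension two and higher. We used the order of the line to enclose an arbitrary interface between two kinks, and to separate two parts of a configuration by a single run. In higher dimensions, one would presumably have to show instead that interfaces move by curvature on all scales.

On the line, our argument relies on compactness and gives no explicit value of $L_0$. It does not cover the borderline case $T/2L\to1/4$, where the margin $\kappa$ in \lemref{stable} vanishes. Nor does it cover $T<L$ with $T/L\to1$, where the mixed window used in \lemref{push} disappears. We expect clustering in the latter case.

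\subsection{Consequences}

Together with the results recalled in \secref{intro}, \thmref{main} determines the behavior of the long-range model on the line for every $\theta$ other than $1/4$ and $1/2$. By symmetry, it also shows that for $1/4<\theta<1/2$ the process started from independent fair opinions converges in law to the uniform mixture of the two consensus states.

\begin{thebibliography}{99}

\bibitem[Aamari et~al.(2021)]{aamari2021}
Aamari, E., E. Arias-Castro, and C. Berenfeld (2021). The coreness and H-index of random geometric graphs. arXiv:2105.03122.

\bibitem[Aldous(1978)]{aldous1978}
Aldous, D. (1978). Stopping times and tightness. {\em Ann. Probab.} 6, 335--340.

\bibitem[Andjel et~al.(1992)]{andjel1992}
Andjel, E. D., T. M. Liggett, and T. Mountford (1992). Clustering in one-dimensional threshold voter models. {\em Stochastic Process. Appl.} 42, 73--90.

\bibitem[Arratia(1979)]{arratia1979}
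Arratia, R. (1979). {\em Coalescing Brownian Motions on the Line}. Ph.D. thesis, University of Wisconsin, Madison.

\bibitem[Cardy and T\"auber(1996)]{cardy1996}
Cardy, J. and U. C. T\"auber (1996). Theory of branching and annihilating random walks. {\em Phys. Rev. Lett.} 77, 4780--4783.

\bibitem[Cox and Durrett(1991)]{cox1991}
Cox, J. T. and R. Durrett (1991). Nonlinear voter models. In {\em Random Walks, Brownian Motion, and Interacting Particle Systems}, pp. 189--201. Birkh\"auser.

\bibitem[Cox and Durrett(1995)]{cox1995}
Cox, J. T. and R. Durrett (1995). Hybrid zones and voter model interfaces. {\em Bernoulli} 1, 343--370.

\bibitem[Durrett(1992)]{durrett1992}
Durrett, R. (1992). Multicolor particle systems with large threshold and range. {\em J. Theoret. Probab.} 5, 127--152.

\bibitem[Durrett(1995)]{durrett1995}
Durrett, R. (1995). Ten lectures on particle systems. In {\em Lectures on Probability Theory (Saint-Flour, 1993)}, Lecture Notes in Math. 1608, pp. 97--201. Springer.

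\bibitem[Durrett and Steif(1993)]{durrett1993}
Durrett, R. and J. E. Steif (1993). Fixation results for threshold voter systems. {\em Ann. Probab.} 21, 232--247.

\bibitem[Handjani(1999)]{handjani1999}
Handjani, S. J. (1999). The complete convergence theorem for coexistent threshold voter models. {\em Ann. Probab.} 27, 226--245.

\bibitem[Karlin and McGregor(1959)]{karlin1959}
Karlin, S. and J. McGregor (1959). Coincidence probabilities. {\em Pacific J. Math.} 9, 1141--1164.

\bibitem[Last and Penrose(2018)]{last2018}
Last, G. and M. Penrose (2018). {\em Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[Liggett(1994)]{liggett1994}
Liggett, T. M. (1994). Coexistence in threshold voter models. {\em Ann. Probab.} 22, 764--802.

\bibitem[Liggett(1999)]{liggett1999}
Liggett, T. M. (1999). {\em Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer.

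\bibitem[Sturm and Swart(2008)]{sturm2008}
Sturm, A. and J. M. Swart (2008). Tightness of voter model interfaces. {\em Electron. Commun. Probab.} 13, 165--174.

\bibitem[Tribe and Zaboronski(2011)]{tribe2011}
Tribe, R. and O. Zaboronski (2011). Pfaffian formulae for one dimensional coalescing and annihilating systems. {\em Electron. J. Probab.} 16, 2080--2103.

\end{thebibliography}

\end{document}
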